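\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Ramsey goodness of cycles with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycle $C_n$ is $H$-good if its Ramsey number against $H$ equals
$(\chi(H)-1)(n-1)+\sigma(H)$. In 1981, Burr showed that this holds for every
graph $H$ once $n$ is large. In 2013, Allen, Brightwell and Skokan conjectured
that $n\geq\chi(H)|H|$ is enough. The known linear bounds have very large or
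unspecified constants, and they give the conjecture only when $\chi(H)$ is large.
In this paper, we prove that $C_n$ is $H$-good whenever
$n\geq(2+\varepsilon)|H|$, $\chi(H)\leq n^{1/100}$ and $n\geq n_0(\varepsilon)$.
The constant $2$ is best possible. Combined with earlier work, this proves the
conjecture for all non-bipartite graphs, with at most finitely many exceptions,
and asymptotically for bipartite graphs. The proof rests on a refinement of
P\'osa's rotation lemma and a version of Kopylov's disintegration for vertex sets.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(F,H)$ is the least integer $N$ such that every graph
of order $N$ contains $F$ or has a complement containing $H$. Write $|H|$ for the
order of $H$ and $\chi(H)$ for its chromatic number. Let $\sigma(H)$ be the
smallest possible size of a colour class in a proper colouring of $H$ with
$\chi(H)$ colours. Burr \cite{Burr} observed that a connected graph $F$ with
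$|F|\geq\sigma(H)$ satisfies
\begin{equation}\label{eq:burr}
R(F,H)\geq(\chi(H)-1)(|F|-1)+\sigma(H).
\end{equation}
The example is the disjoint union of $\chi(H)-1$ cliques of order $|F|-1$ and one
clique of order $\sigma(H)-1$. The graph $F$ is \emph{$H$-good} if equality holds
in \eqref{eq:burr}.

Cycles were among the first graphs studied in this setting. In 1973, Bondy and
Erd\H{o}s \cite{BE} proved that $C_n$ is $K_k$-good for $n\geq k^2-2$. Nikiforov
\cite{Nik} lowered this to $n\geq4k+2$, and Keevash, Long and Skokan \cite{KLS}
lowered it to $n\geq C\log k/\log\log k$. For an arbitrary graph $H$, Burr
\cite{Burr} proved that $C_n$ is $H$-good if $n$ is large in terms of $H$.
Allen, Brightwell and Skokan proposed an explicit bound.

\begin{conjecture}[\cite{ABS}]\label{conj}
If $n\geq\chi(H)|H|$, then $C_n$ is $H$-good.
\end{conjecture}

Pokrovskiy and Sudakov proved that the path $P_n$ is $H$-good for $n\geq4|H|$
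\cite{PSpath}, and that $C_n$ is $H$-good if $n\geq10^{60}|H|$ and
$\sigma(H)\geq\chi(H)^{22}$ \cite{PScycle}. Haslegrave, Hyde, Kim and Liu
removed the condition on $\sigma(H)$ at a polylogarithmic cost.

\begin{theorem}[\cite{HHKL}]\label{thm:HHKL}
There is a constant $C$ such that $C_n$ is $H$-good whenever $\chi(H)\geq2$ and
$n\geq C|H|\log^4\chi(H)$.
\end{theorem}

In 2026, Kuang and Wang \cite{KW} proved that $n\geq C|H|$ suffices for some
absolute constant $C$. These results give Conjecture \ref{conj} when $\chi(H)$
exceeds a large constant. The conjecture is strongest when $\chi(H)$ is small,
and there the value of the constant is the whole question. Small constants were
known only for special graphs. For instance, Dewan, Gupta and Mishra \cite{DGM}
recently proved that $C_n$ is $K_{2,t}$-good for $n\geq3t+4$.

We show that the right constant is $2$.

\begin{theorem}\label{thm:main}
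For every $\varepsilon>0$ there is $n_0$ such that the following holds for all
$n\geq n_0$. If $H$ is a graph with $n\geq(2+\varepsilon)|H|$ and
$\chi(H)\leq n^{1/100}$, then
$$R(C_n,H)=(\chi(H)-1)(n-1)+\sigma(H).$$
\end{theorem}

The constant cannot be lowered (see \cite{KW}). Indeed, $K_{t,t}$ has no odd
cycle and its complement has no $K_{1,t}$. So for $H=K_{1,t}$ and
$n=2t-1=2|H|-3$, the cycle $C_n$ is not $H$-good.

Theorems \ref{thm:HHKL} and \ref{thm:main} together give the following.

\begin{corollary}\label{cor}
There is an absolute constant $n_0$ such that Conjecture \ref{conj} holds for all
$n\geq n_0$ and all non-bipartite graphs $H$. In particular, it holds for all but
finitely many non-bipartite graphs.
\end{corollary}

For bipartite $H$ we obtain the conjecture only asymptotically, with $2+o(1)$ in
place of $2$. We also do not know whether Theorem \ref{thm:main} needs its
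restriction on $\chi(H)$.

\medskip
\noindent{\bf Our approach.}
Our proof loosely resembles, and takes its choice of longest path from, the
scheme by which Dong, Ning, Yuan and Zhang \cite{DNYZ} determined
the Tur\'an number of two disjoint odd paths. They replace a target with
prescribed lengths by an auxiliary family that can be found by the methods for
long cycles. They then pass to a core by Kopylov's disintegration \cite{Kop},
take a longest path with both ends in the core, and analyse it by a refinement of
P\'osa's lemma.

Our auxiliary family consists of the cycles of length at least $n$ that run
through a fixed subgraph of adjustable length. Such adjusters come from
\cite{PScycle,LM}. Any member of the family can be shortened to a $C_n$. The
Ramsey condition bounds neighbourhoods of sets rather than degrees, so our
disintegration removes sets. We do not need the dominating vertex added in
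\cite{DNYZ}; we replace the adjuster by a new edge instead. Only the two ends of
the longest path are required to lie in the core. This lets the path pass through
removed vertices, and so limits the loss they cause. That saving, together with a
particular order of rotations, gives the constant $2$.

\medskip
\noindent{\bf Organisation.}
Section \ref{sec:2} contains the disintegration lemma, a sufficient condition for
a cycle of length exactly $n$ (Lemma \ref{lem:cycle}), and the refinement of
P\'osa's lemma. Section \ref{sec:3} defines adjusters and gives three short
lemmas. In Section \ref{sec:4} we deduce the main results from Lemma
\ref{lem:cycle}, which is proved in Section \ref{sec:5}.

\section{Three tools on paths and cycles}\label{sec:2}

Graphs are finite and simple. For $X\subseteq V(G)$, let $N[X]$ consist of $X$
and all vertices with a neighbour in $X$. We write $\alpha(G)$ for the
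independence number, and $|P|$ for the number of vertices of a path or cycle $P$.
Disjoint paths are vertex-disjoint. A path joining two sets meets each of them
only in an end, and may be a single vertex.

The first tool is a disintegration for sets. Removing a largest poorly expanding
set is a standard step (see \cite{PSpath}); we also keep track of its
neighbourhood.

\begin{definition}
A pair $(W,Y)$ with $Y\subseteq W\subseteq V(G)$ is a \emph{$(\kappa,s)$-core} if
$|N[T]\cap Y|\geq\kappa|T|$ for every $T\subseteq W$ with $|T|\leq s$.
\end{definition}

\begin{lemma}\label{lem:core}
Let $(W,Y)$ be a $(\kappa,s)$-core, let $U\subseteq V(G)$ and let
$0<\theta<\kappa$. There is $S\subseteq W$ with $|S|\leq|U|/\theta$ such that,
for $Y'=Y\setminus(U\cup N[S])$, the pair $(W\setminus S,Y')$ is a
$(\kappa-\theta,\,s-|U|/\theta)$-core and $|Y\setminus Y'|\leq\kappa|U|/\theta$.
\end{lemma}

\begin{proof}
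Take a largest $S\subseteq W$ with $|S|\leq s$ and
$|(N[S]\cap Y)\setminus U|\leq(\kappa-\theta)|S|$. Then
$\kappa|S|-|U|\leq(\kappa-\theta)|S|$. So $|S|\leq|U|/\theta$ and
$|Y\setminus Y'|\leq|U|+(\kappa-\theta)|S|\leq\kappa|U|/\theta$. If a set $T$
violated the core condition, then $S\cup T$ would contradict the choice of $S$.
\end{proof}

Since $Y'$ avoids $U$, the pair $(W\setminus(S\cup U),Y')$ is a core with the
same parameters.

The second tool is the following lemma. We prove it in Section \ref{sec:5}.

\begin{lemma}\label{lem:cycle}
For every $\varepsilon>0$ the following holds for all sufficiently large $n$. Let
$a\leq b$ be positive integers with $a\leq n/4$. Let $G$ be a graph with
$a\leq|G|\leq n^{1.01}$ and $\alpha(G)\leq(1/2-\varepsilon)n$. Suppose that
$|N[A]|\geq3a+b+\varepsilon n$ for every set $A$ of $a$ vertices, and that
$|N[B]|\geq n$ for every set $B$ of $b$ vertices. Then $G$ contains $C_n$.
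\end{lemma}

The third tool refines P\'osa's rotation lemma \cite{Posa}. The last step of its
proof, which closes the cycle, is an idea of Brandt, Broersma, Diestel and
Kriesell \cite{BBDK}.

\begin{lemma}\label{lem:posa}
Let $V(G)$ be partitioned into $W$ and $S$. Let $Y\subseteq W$ have no neighbour
in $S$, and let $e$ be an edge with both ends in $W\setminus Y$. Let $j,b$ be
positive integers and let $q\geq0$. Suppose that
\begin{enumerate}[(i)]
\item $|N[T]\cap Y|\geq3|T|$ for all $T\subseteq W$ with $|T|<j$;
\item $|N[T]\cap Y|\geq3j+b+q+2$ for all $T\subseteq W$ with $|T|=j$;
\item $|N[D]|\geq3|D|-q$ for all $D\subseteq S$.
\end{enumerate}
Let $P=x_1\ldots x_m$ be longest among the paths that contain $e$ and have both
ends in $W$. Then there are an index $i$, a cycle $C$ with
$V(C)=\{x_i,\ldots,x_m\}$, and a set $B\subseteq W$ with $|B|=b$ and
$N[B]\subseteq V(C)$. Moreover, $C$ contains $e$ if it contains both ends of $e$.
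\end{lemma}

\begin{proof}
All paths in this proof start at $x_1$. Let $Q$ be a path with last vertex $v$,
let $z\in V(Q)$ be adjacent to $v$, and let $u$ be the successor of $z$ on $Q$.
The \emph{rotation at $z$} replaces $zu$ by $zv$ and gives a path with last
vertex $u$. It does nothing if $u=v$. Call it \emph{safe} if $z\in Y$. Call an
edge \emph{rigid} if it equals $e$ or has an end in $S$.

No rigid edge meets $Y$. Hence every path obtained from $P$ by safe rotations has
the same vertices and the same rigid edges as $P$, and ends in $W$. Let $R$ be
the set of last vertices of these paths. By the choice of $P$, every neighbour of
$R$ in $W$ lies on $P$.

\medskip
\noindent{\bf Step 1.} \emph{Rotating at the latest possible vertex.}

We grow a set $A\subseteq R$, together with a path $P_v$ ending in $v$ for each
$v\in A$. Let $P^*$ be the most recent of these paths. At first $A=\{x_m\}$ and
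$P^*=P_{x_m}=P$. Call a pair $(v,z)$ \emph{open} if $v\in A$, $z\in Y$,
$vz\in E(G)$, and the successor of $z$ on $P_v$ is not in $A$. We maintain the
following property.
\begin{equation}\label{eq:prefix}
\text{If $(v,z)$ is open, then $P_v$ and $P^*$ coincide from $x_1$ to the
successor of $z$.}
\end{equation}

If there is an open pair, choose one, $(v,z)$, with $z$ as late as possible on
$P^*$. Rotate $P_v$ at $z$, add the new last vertex $u$ to $A$, and call the new
path $P_u$. This path coincides with the old $P^*$ up to $z$. By
\eqref{eq:prefix}, no old pair with second entry $z$ remains open. So every old
pair $(v',z')$ that remains open has $z'$ before $z$. Thus \eqref{eq:prefix}
holds for $P^*=P_u$.

Let $A'$ consist of $A$ and its neighbours along $P$. As $x_m\in A$, we have
$|A'|<3|A|$. Every edge of $P$ missing from some $P_v$ has an end in $A$. So a
vertex of $P$ outside $A'$ has the same path neighbours on every $P_v$ as on $P$.
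It follows that each vertex of $(N[A]\cap Y)\setminus A'$ is the second entry of
an open pair. By (i) we can continue until $|A|=j$, and we stop there.

Let $M$ be the set of successors on $P^*$ of the second entries of open pairs.
Then $M\cap A=\emptyset$, and $|M|\geq b+q+2$ by (ii). For $u\in M$, choose an
open pair $(v,z)$ giving $u$, and let $P_u$ be the rotation of $P_v$ at $z$. It
ends in $u$ and coincides with $P^*$ up to $z$. In particular $M\subseteq R$. Let
$Z$ be the set of vertices of $M$ that have a neighbour outside $P$.

\medskip
\noindent{\bf Step 2.} \emph{No two vertices of $Z$ have a common neighbour
outside $P$.}

Suppose that $u,u'\in Z$ are adjacent to $w\notin V(P)$, where $u$ precedes $u'$
on $P^*$. Let $(v,z)$ be the open pair giving $u$. The paths $P_v$, $P^*$ and
$P_{u'}$ coincide up to $u$. Since $v\notin M$, it is an inner vertex of the
segment of $P_{u'}$ from $u$ to $u'$. This segment and $w$ form a cycle.

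The path $P_v$ has only one edge at $v$, so at most one edge of $P_{u'}$ at $v$
is rigid. Let $vv'$ be one that is not; then $v'\in W$. Follow $P_{u'}$ from
$x_1$ to $z$, move to $v$, and go around the whole cycle to $v'$. The only edges
of $P_{u'}$ not used are $zu$ and $vv'$. So this path contains $e$, has both ends
in $W$ and is longer than $P$, a contradiction.

\medskip
\noindent{\bf Step 3.} \emph{We have $|Z|\leq q+2$.}

Start from any $P_u$ with $u\in Z$ and extend it by one vertex. Then apply any
sequence of one-vertex extensions and rotations, safe or not, that do not delete
$e$. Let $D$ be the set of last vertices of all paths so obtained. These paths
are longer than $P$, so $D\subseteq S$. By Step 2, $|D\setminus V(P)|\geq|Z|$.

Let $w\in N[D]\setminus(D\cup Z)$, and suppose that $w$ is not an end of $e$.
Then $w$ is adjacent to the last vertex of one of these paths $Q$, obtained from
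$P_u$, say. Since $w\notin D$, it lies on $Q$ and on $P_u$. Its successor on $Q$
is in $D$. Every edge of $P_u$ missing from $Q$ has an end in $D$. So if no
neighbour of $w$ along $P_u$ were in $D$, then $w$ would have the same path
neighbours on $Q$, which is impossible. Hence an edge of $P_u$ joins $w$ to $D$.
This edge is rigid, so it belongs to $P$. We conclude that
$$|N[D]|\leq|D|+|Z|+2+2|D\cap V(P)|\leq3|D|-|Z|+2.$$
Now (iii) gives $|Z|\leq q+2$.

\medskip
\noindent{\bf Step 4.} \emph{Closing the cycle.}

Choose $B\subseteq M\setminus Z$ with $|B|=b$, so that $N[B]\subseteq V(P)$. Let
$x_i$ be the first vertex of $P$ with a neighbour in $R$. By induction, every
path obtained from $P$ by safe rotations begins with $x_1\ldots x_i$. Hence
$R\subseteq\{x_{i+1},\ldots,x_m\}$ and $N[B]\subseteq\{x_i,\ldots,x_m\}$. One of
these paths ends in a neighbour of $x_i$. As $|R|\geq2$, its part from $x_i$
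onwards closes to the required cycle.
\end{proof}

\section{Two definitions and three lemmas}\label{sec:3}

\begin{definition}
An \emph{$r$-adjuster} with \emph{ends} $x,y$ is a vertex set $F$ together with
$(x,y)$-paths $F_0,\ldots,F_r$ in $G[F]$ such that $|F_i|=|F_0|-i$ for all $i$.
It is \emph{spanning} if $V(F_0)=F$.
\end{definition}

\begin{definition}
An \emph{$h$-anchor} of a vertex $v$ is a set $T$ of $2^h-1$ other vertices, each
at distance at most $h$ from $v$ in $G[T\cup\{v\}]$.
\end{definition}

\begin{lemma}\label{lem:anchor}
If $(W,Y)$ is a $(3,2^h)$-core, then any two distinct vertices $u,v\in W$ have
disjoint $h$-anchors contained in $Y\setminus\{u,v\}$.
\end{lemma}

\begin{proof}
Let $T_1,T_2\subseteq W$ be disjoint sets of the same size $t\leq2^{h-1}$. Each
has at least $t$ neighbours in $Y\setminus(T_1\cup T_2)$, and their union has at
least $4t$. By Hall's theorem we can add to each set $t$ of these neighbours of
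its own, keeping the sets disjoint. Start from $\{u\}$ and $\{v\}$ and do this
$h$ times.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\delta>0$. If $\alpha(G)<|G|/(2+2\delta)$, then $G$ has an odd cycle of
length at most $2\log_{1+\delta}|G|+1$.
\end{lemma}

\begin{proof}
Suppose there is no such cycle. Let $B_i$ be the ball of radius $i$ around some
vertex, and take the least $i$ with $|B_{i+1}|\leq(1+\delta)|B_i|$. Then
$i\leq\log_{1+\delta}|G|$, so $G[B_i]$ is bipartite. Keep its larger colour
class, delete $B_{i+1}$, and repeat. The vertices kept form an independent set of
size at least $|G|/(2+2\delta)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $|G|\geq a\geq1$ and $\tau>0$. There is a set $X$ with $|X|\geq a$ and
$|N[X]\setminus X|\leq\tau\log_2|G|$ such that any two subsets of $N[X]$, each of
size at least $a+\tau+\tau\log_2|G|$, are joined by at least $\tau$ disjoint
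paths in $G[N[X]]$.
\end{lemma}

\begin{proof}
Take a smallest $X$ with $|X|\geq a$ and
$|N[X]\setminus X|\leq\tau\log_2(|G|/|X|)$; the set $V(G)$ is a candidate.
Suppose that the conclusion fails for $A_1,A_2$. By Menger's theorem, a set $Z$
with $|Z|<\tau$ separates them in $G[N[X]]$. Let $X_i$ consist of the vertices of
$X$ in those components of $G[N[X]]-Z$ that meet $A_i$. Then $X_1$ and $X_2$ are
disjoint, $|X_i|\geq a$, and
$N[X_i]\setminus X_i\subseteq Z\cup(N[X]\setminus X)$. One of the two sets has
size at most $|X|/2$, and it contradicts the choice of $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (assuming Lemma \ref{lem:cycle})}
\label{sec:4}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Put $\gamma=\varepsilon/(4+2\varepsilon)$, so that $|H|\leq(1/2-\gamma)n$. Let
$n$ be large enough for Lemma \ref{lem:cycle} with $\gamma$ in place of
$\varepsilon$. By \eqref{eq:burr}, it is enough to prove the following statement.

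\smallskip
\emph{Let $k\leq n^{1/100}$ and $1\leq m_1\leq\cdots\leq m_k$ with
$\sum m_i\leq(1/2-\gamma)n$. If $G$ has $(k-1)(n-1)+m_1$ vertices and no $C_n$,
then its complement contains the complete $k$-partite graph
$K_{m_1,\ldots,m_k}$.}
\smallskip

We use induction on $k$, as in \cite{PSpath}. The case $k=1$ is trivial. Let
$k\geq2$ and let $G$ be a counterexample. Then $|G|\leq n^{1.01}$ and
$\alpha(G)<\sum m_i\leq(1/2-\gamma)n$.

\medskip
\noindent{\bf Case 1.} $k=2$.

Put $a=m_1$ and $b=m_2$. Then $a\leq n/4$ and $|G|=n+a-1$. If $|A|=a$, then at
most $b-1$ vertices lie outside $N[A]$, so
$$|N[A]|\geq n+a-b\geq3a+b+2\gamma n.$$
If $|B|=b$, then at most $a-1$ vertices lie outside $N[B]$, so $|N[B]|\geq n$.
Lemma \ref{lem:cycle} gives a $C_n$, a contradiction.

\medskip
\noindent{\bf Case 2.} $k\geq3$.

Suppose that $|N[A]|\leq n-1$ for some set $A$ of size $m_2$. By induction, the
complement of $G-N[A]$ contains $K_{m_1,m_3,\ldots,m_k}$. Adding $A$ as a further
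part gives a contradiction. So $|N[A]|\geq n$ for every such $A$. Also
$4m_2\leq2(m_2+m_3)\leq n-2\gamma n$. Lemma \ref{lem:cycle} with $a=b=m_2$ gives
a $C_n$, a contradiction. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Let $\chi(H)\geq3$ and $n\geq\chi(H)|H|$, with $n$ large. If
$\chi(H)\leq n^{1/100}$, apply Theorem \ref{thm:main} with $\varepsilon=1$.
Otherwise $\chi(H)\geq C\log^4\chi(H)$, and Theorem \ref{thm:HHKL} applies.
\hfill$\square$

\section{Proof of Lemma \ref{lem:cycle}}\label{sec:5}

We may assume that $\varepsilon<1/2$. Put $\delta=\varepsilon/10$ and
$\tau=n^{0.99}$. Implicit constants depend only on $\varepsilon$.

Take $X$ from Lemma \ref{lem:cluster}. Replace $G$ by $G[N[X]]$, and increase
each of $a$ and $b$ by $\lceil\delta n\rceil$. All but $o(n)$ vertices of the new
graph lie in $X$, and these keep all their neighbours. So from now on
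$$\delta n\leq a\leq n/3,\qquad a\leq b,\qquad 3a+b\leq|G|\leq n^{1.01},\qquad
\alpha(G)\leq(1/2-\delta)n,$$
and the following hold.
\begin{enumerate}[(G1)]
\item $|N[A]|\geq3a+b+5\delta n$ whenever $|A|\geq a$.
\item $|N[B]|\geq n$ whenever $|B|\geq b$.
\item Any two sets of size at least $a$ are joined by at least $\tau$ disjoint
paths.
\item Any set of at least $(1-\delta)n$ vertices contains an odd cycle of length
$O(\log n)$.
\end{enumerate}
Here (G4) follows from Lemma \ref{lem:odd}.

We now disintegrate $G$. Among all sets of size at most $a+\lceil a/3\rceil$,
choose $S_0$ to maximise $(3+\delta)|S_0|-|N[S_0]|$, and let $q_0\geq0$ be the
maximum. By (G1) and $b\geq a$, we have $|S_0|<a$. Put
$$j=a-|S_0|,\qquad W_0=V(G)\setminus S_0,\qquad Y_0=V(G)\setminus N[S_0].$$
Comparing $S_0$ with $S_0\cup T$ shows that
\begin{equation}\label{eq:c1}
(W_0,Y_0)\text{ is a }(3+\delta,\ j+\lceil a/3\rceil)\text{-core}.
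\end{equation}
Applying (G1) to $S_0\cup T$ gives
\begin{equation}\label{eq:c2}
|N[T]\cap Y_0|\geq3j+b+q_0+4\delta n\quad\text{for all }T\subseteq W_0
\text{ with }|T|=j.
\end{equation}
The definition of $q_0$ gives
\begin{equation}\label{eq:c3}
|N[D]|\geq3|D|-q_0\quad\text{whenever }|D|\leq4a/3.
\end{equation}
By \eqref{eq:c2} we have $|Y_0|\geq b$. Since $N[Y_0]\subseteq W_0$, (G2) gives
$|W_0|\geq n$.

Choose an integer $h$ with $n^{0.8}/2<2^h\leq n^{0.8}$, and put $L=2^h-1$. From
now on an \emph{anchor} is an $h$-anchor contained in $W_0$. An adjuster $F$ is
\emph{anchored} if its ends $x,y$ have disjoint anchors $T_x,T_y$ outside $F$.

\begin{claim}\label{cl:short}
Let $|U|\leq\tau/2$, and let $T_1,T_2$ be nonempty subsets of $W_0\setminus U$
with $|U|\leq(2+\delta/2)|T_i|$ for $i=1,2$. Then $G-U$ has a path on at most
$n^{0.03}$ vertices joining $T_1$ and $T_2$.

In particular, suppose that $|U|\leq2L+2n^{0.79}$ and that $u,v\in U$ have
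anchors outside $U$. Then there is a $(u,v)$-path on at most $2n^{0.03}$ vertices
with no inner vertex in $U$.
\end{claim}

\begin{proof}
Start with $T=T_i$ and repeatedly add $(N[T]\cap Y_0)\setminus U$ to $T$. By
\eqref{eq:c1}, each step multiplies $|T|$ by at least $1+\delta/2$ while
$|T|<a/3$. Once $|T|\geq a/3$, one more step gives at least
$(3+\delta)a/3-\tau/2\geq a$ vertices. So at least $a$ vertices lie within
distance $O(\log n)$ of $T_i$ in $G-U$. By (G3), the two resulting sets are
joined by at least $\tau/2$ disjoint paths avoiding $U$. One of these has at most
$2|G|/\tau\leq2n^{0.02}$ vertices. This proves the first statement. For the
second, apply the first to the two anchors.
\end{proof}

Put $b'=b+\lceil\delta n\rceil$. Call $G$ \emph{tight} if some $B_0\subseteq W_0$
with $|B_0|=b'$ has $|N[B_0]|<n+n^{0.8}$. If $G$ is not tight, we can afford to
leave some vertices of an adjuster unused. If it is tight, we get enough
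expansion to build a spanning adjuster.

\begin{claim}\label{cl:unit}
Let $|U|\leq2L+n^{0.79}$. There is an anchored $1$-adjuster on at most $n^{0.04}$
vertices which, together with its anchors, avoids $U$. If $G$ is tight, it can be
chosen spanning.
\end{claim}

\begin{proof}
{\bf Case 1.} $G$ is not tight.

By Lemma \ref{lem:core} with $\theta=\delta/2$, there is a
$(3+\delta/2,a/4)$-core $(W_1,Y_1)$ with $W_1\subseteq W_0\setminus U$ and
$|W_0\setminus W_1|=O(n^{0.8})$. By (G4), $G[W_1]$ contains a cycle $C$ of length
$2g+1=O(\log n)$. By Lemma \ref{lem:core} again, there is a $(3,a/5)$-core
$(W_2,Y_2)$ with $W_2\subseteq W_1\setminus V(C)$ and
$|W_1\setminus W_2|=O(\log n)$.

Let $Z$ separate $V(C)$ from $W_2$ in $G[W_1]$. Let $T$ be the set of vertices
reachable from $V(C)\setminus Z$ in $G[W_1]-Z$. Then
$T\subseteq W_1\setminus W_2$, so $3|T|\leq|N[T]\cap Y_1|\leq|T|+|Z|$. Hence
$|C|\leq|T|+|Z|\leq3|Z|/2$. By Menger's theorem, $G[W_1]$ has at least $2|C|/3$
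disjoint paths joining $V(C)$ and $W_2$.

These paths start at more than half of the vertices of $C$. So two of them start
at distance $g$ along $C$. Together with the two arcs of $C$ between their
starts, they form a $1$-adjuster on $O(\log n)$ vertices. It meets $W_2$ exactly
in its ends. Lemma \ref{lem:anchor}, applied to $(W_2,Y_2)$, gives the anchors.

\medskip
\noindent{\bf Case 2.} $G$ is tight.

Let $B_0$ be as in the definition and put $K=N[B_0]$. Then $|K|\geq n$ by (G2).
Let $T\subseteq K$ with $|T|\geq n^{0.8}$. The set $N[B_0\setminus N[T]]$ lies in
$K\setminus T$, which has fewer than $n$ vertices. So $|B_0\setminus N[T]|<b$ by
(G2), and hence $|N[T]\cap B_0|\geq\delta n$.

Take a largest $S\subseteq K$ with $|S|\leq2n^{0.8}$ and
$|(N[S]\cap B_0)\setminus U|\leq n^{0.1}|S|$. By the previous paragraph,
$|S|<n^{0.8}$. Put
$$W_1=K\setminus(S\cup U),\qquad Y_1=B_0\setminus(U\cup N[S]).$$
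By the choice of $S$, the pair $(W_1,Y_1)$ is an $(n^{0.1},n^{0.8})$-core. So
$(W_1,Y_1\setminus F)$ is a $(3,2^h)$-core for every set $F$ with
$|F|\leq n^{0.04}$. By Lemma \ref{lem:anchor}, any two vertices of $W_1$ then
have disjoint anchors outside $U\cup F$.

We use the absorber of Montgomery \cite{Mon}. By (G4), $G[W_1]$ has an odd cycle
$$x\,u_1\ldots u_g\,y\,v_g\ldots v_1\,z\,x,\qquad 0\leq g=O(\log n).$$
Let $F$ be its vertex set. For $i=1,\ldots,g$ in turn, take anchors of $u_i$ and
$v_i$ outside $U\cup F$. Claim \ref{cl:short} gives a $(u_i,v_i)$-path $Q_i$ on
at most $2n^{0.03}$ vertices with no inner vertex in $U\cup F$. Add its vertices
to $F$. Throughout, $|F|\leq n^{0.04}$. The two paths
$$x\,z\,v_1Q_1u_1\,u_2Q_2v_2\,v_3\ldots y\qquad\text{and}\qquad
x\,u_1Q_1v_1\,v_2Q_2u_2\,u_3\ldots y$$
run through $Q_1,\ldots,Q_g$ in alternating directions. For $g=0$ they are $xzy$
and $xy$. Their vertex sets are $F$ and $F\setminus\{z\}$, so $F$ is a spanning
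$1$-adjuster. Finally, take disjoint anchors of $x$ and $y$ outside $U\cup F$.
\end{proof}

\begin{claim}\label{cl:adjuster}
For $1\leq r\leq\lceil n^{0.74}\rceil$ there is an anchored $r$-adjuster on at
most $2rn^{0.04}$ vertices, which is spanning if $G$ is tight.
\end{claim}

\begin{proof}
The case $r=1$ is Claim \ref{cl:unit}. Let $F$ be such an $r$-adjuster, with ends
$x,y$. Apply Claim \ref{cl:unit} with $U=F\cup T_x\cup T_y$ to get a $1$-adjuster
$F'$ with ends $x',y'$. By Claim \ref{cl:short}, there is a $(y,x')$-path on at
most $2n^{0.03}$ vertices with no inner vertex in
$F\cup F'\cup T_x\cup T_{y'}$. Together with $F$ and $F'$, it forms the required
$(r+1)$-adjuster, with ends $x,y'$ and anchors $T_x,T_{y'}$.
\end{proof}

Fix such an adjuster $F$ for $r=\lceil n^{0.74}\rceil$, with ends $x,y$ and paths
$F_0,\ldots,F_r$. Then $|F|\leq3n^{0.78}$. Let $\mathcal F$ be the family of
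cycles of $G$ that have length at least $n$, contain the path $F_0$, and contain
no other vertex of $F$.

\begin{claim}\label{cl:long}
The family $\mathcal F$ is not empty.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:core} to \eqref{eq:c1} with $U=F$ and $\theta=\delta$. We
get a set $S_1$ and $Y=Y_0\setminus(F\cup N[S_1])$ such that
$(W_0\setminus S_1,Y)$ is a $(3,j)$-core. Both $S_1$ and $Y_0\setminus Y$ have
size $O(n^{0.78})$.

Since $T_x\subseteq W_0$ and $|T_x|>|S_1|$, some vertex of $T_x\cup\{x\}$ lies
outside $S_0\cup S_1$. Take a shortest path in $G[T_x\cup\{x\}]$ from $x$ to such
a vertex $x'$. Either $x'=x$, or $x'$ has a neighbour in $S_0\cup S_1$. So this
path avoids $Y$. Define $y'$ in the same way. These two paths extend $F_0$ to an
$(x',y')$-path $\Phi$. Put $F^+=F\cup V(\Phi)$. Then $|F^+|\leq n^{0.79}$ and
$F^+\cap Y=\emptyset$.

Form $G^*$ from $G$ by deleting $F^+\setminus\{x',y'\}$ and adding the edge
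$e=x'y'$ if it is absent. Put
$$S=(S_0\cup S_1)\cap V(G^*),\qquad W=V(G^*)\setminus S,\qquad q=q_0+|F^+|.$$
Then $Y\subseteq W$ has no neighbour in $S$, and $x',y'\in W\setminus Y$. We
apply Lemma \ref{lem:posa} to $G^*$ with $b'$ in place of $b$. Condition (i)
holds by the core property, (ii) holds by \eqref{eq:c2}, and (iii) holds by
\eqref{eq:c3}.

Let $P$ be a longest path as in the lemma. Applying the lemma to $P$ and to its
reverse gives cycles $C_1,C_2$ of $G^*$ and sets $B_1,B_2\subseteq W_0$ of size
$b'$ with
\begin{equation}\label{eq:cover}
N_G[B_i]\subseteq V(C_i)\cup F^+\qquad(i=1,2).
\end{equation}

\noindent{\bf Case 1.} Some $C_i$ contains $e$.

Replace $e$ by $\Phi$. The resulting cycle of $G$ contains $F_0$ and no other
vertex of $F$. By \eqref{eq:cover}, its length is at least
$|N_G[B_i]|-|F\setminus V(F_0)|$. If $G$ is tight, then $F=V(F_0)$, and this is
at least $n$ by (G2). Otherwise it is at least $n+n^{0.8}-|F|\geq n$. So the
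cycle belongs to $\mathcal F$.

\medskip
\noindent{\bf Case 2.} Neither cycle contains $e$.

Then $C_1$ and $C_2$ lie on opposite sides of $e$ on $P$. So they are disjoint
cycles of $G$, and they avoid $F\setminus\{x,y\}$. By \eqref{eq:cover} and (G2),
each has at least $n-n^{0.79}$ vertices. At least $n/2$ of these lie in $W_0$,
because $|S_0|<n/3$.

Apply Claim \ref{cl:short} with $U=F\cup T_y$ to the sets $T_x$ and
$(V(C_1)\cap W_0)\setminus U$. This yields a path $R_x$ on at most $2n^{0.03}$
vertices joining $x$ to $V(C_1)\cup V(C_2)$ and meeting $U$ only in $x$. We stop
it at its first vertex on the two cycles, which may be $x$ itself. In the same
way, with $U=F\cup V(R_x)$, we get a path $R_y$ from $y$. Then
$\Psi=R_x\cup F_0\cup R_y$ is a path that meets the two cycles exactly in its
ends $u,v$. By (G3), at least $\tau/2$ disjoint paths join $V(C_1)$ and $V(C_2)$
and avoid $F\cup V(\Psi)$. Call them \emph{links}.

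\medskip
\noindent{\bf Subcase 2.1.} $u$ and $v$ lie on different cycles, say
$u\in V(C_1)$.

All but at most $2\tau/5+1$ vertices of $C_1$ are joined to $u$ by an arc of
length at least $|C_1|/2+\tau/5$. Choose a link starting at such a vertex. Take
this arc, the link, the longer arc of $C_2$ from the link to $v$, and $\Psi$.
They form a cycle of length at least $n-n^{0.79}+\tau/5\geq n$, which belongs to
$\mathcal F$.

\medskip
\noindent{\bf Subcase 2.2.} $u$ and $v$ lie on the same cycle, say $C_1$.

One of the two $(u,v)$-arcs of $C_1$ contains the ends of at least $\tau/4$
links. Together with $\Psi$ it forms a cycle $C_0$. Split this arc, and also
$C_2$, into at most $2n^{0.41}$ segments with at most $n^{0.6}$ vertices each.
Since $4n^{0.82}<\tau/4$, two links join the same pair of segments. Use them to
merge $C_0$ and $C_2$, deleting the part of each segment between their ends. The
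merged cycle has length at least $\tau/4+n-n^{0.79}-2n^{0.6}\geq n$, and it
belongs to $\mathcal F$.
\end{proof}

\begin{claim}\label{cl:shorten}
A shortest cycle $C\in\mathcal F$ has length at most $n+r$.
\end{claim}

\begin{proof}
Suppose that $|C|>n+r$. Order the vertices of the path $C-V(F_0)$ from the
neighbour of $x$ to the neighbour of $y$. Split this path into at most
$2n^{0.29}$ intervals with at most $n^{0.72}$ vertices each. A \emph{bridge} is a
path on at most $n^{0.03}$ vertices that joins two different intervals and has no
inner vertex in $V(C)\cup F$. A pair of intervals is \emph{heavy} if at least
$n^{0.1}$ disjoint bridges join it.

We first show that there are heavy pairs $\{I,J\}$ and $\{I',J'\}$ with
$I<I'<J<J'$. Otherwise the heavy pairs form an outerplanar graph on the
intervals. Give each interval $I$ the weight $|I\cap W_0|$; the total weight is
at least $n/2$. Outerplanar graphs have treewidth at most $2$. So we can delete
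at most three intervals such that each remaining component has at most half of
the total weight. The remaining intervals can then be split into two groups, each
of weight at least $n/10$, with no heavy pair between the groups.

For each pair that is not heavy, take a maximal family of disjoint bridges
joining it. Let $U$ consist of $F$, the deleted intervals and the vertices of all
these families. Then
$$|U|\leq|F|+3n^{0.72}+4n^{0.58}\cdot n^{0.1}\cdot n^{0.03}\leq n^{0.79}.$$
By Claim \ref{cl:short}, a path of $G-U$ on at most $n^{0.03}$ vertices runs from
one group to the other. It contains a bridge between the groups. That bridge
joins a pair which is not heavy, and it avoids $U$. This contradicts the
maximality of the families.

So the two heavy pairs exist. Choose four disjoint bridges: two between $I$ and
$J$, with ends $p,q$ and $p',q'$, and two between $I'$ and $J'$, with ends $u,v$
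and $u',v'$. Here $p<p'$ lie in $I$ and $u<u'$ lie in $I'$. Since the pairs are
heavy, we can arrange that at least $n^{0.09}$ vertices lie between $p$ and $p'$,
and likewise between $u$ and $u'$. Below, dots denote segments of $C$ outside the
interior of $F_0$, and arrows denote bridges. If $q<q'$, take the path
$$x\ldots p\to q\ldots p'\to q'\ldots y.$$
If $v<v'$, take the corresponding path for the other two bridges. Otherwise
$p<p'<u<u'<q'<q<v'<v$, and we take
$$x\ldots p\to q\ldots v'\to u'\ldots q'\to p'\ldots u\to v\ldots y.$$
In each case the path omits between $n^{0.09}$ and $4n^{0.72}$ vertices of
$C-V(F_0)$, and it uses at most $4n^{0.03}$ new vertices. As $4n^{0.72}<r$,
adding $F_0$ gives a member of $\mathcal F$ shorter than $C$, a contradiction.
\end{proof}

By Claims \ref{cl:long} and \ref{cl:shorten}, some cycle in $\mathcal F$ has
length $n+i$ with $0\leq i\leq r$. Replacing $F_0$ by $F_i$ gives a cycle of
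length exactly $n$. This proves Lemma \ref{lem:cycle}. \hfill$\square$

\end{document}
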